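\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator*{\Prob}{\mathbb{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rate}{Rate}

\title{Good Locally Testable Codes\\ from arbitrary base codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

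\begin{document}
\maketitle

\begin{abstract}
A code is locally testable if a few random queries to a word detect, with probability proportional to its distance from the code, that it is not a codeword. Dinur, Evra, Livne, Lubotzky and Mozes constructed such codes with constant distance, constant locality, and rate arbitrarily close to~$1$. The known proofs of this theorem rest on a robustly testable tensor code or on lossless expanders.

We give a short proof that needs neither. We show that the code on a left-right Cayley complex is locally testable for \emph{any} two base codes of good distance, provided that one Cayley graph is a good expander and the other is a much better one. The argument erases the local views at a small set of vertices and then refills them one at a time, using only the expander mixing lemma and the distance of the base codes.
\end{abstract}

\section{Introduction}

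A locally testable code (LTC) comes with a randomized test that looks at $q$ positions of a word. Codewords always pass, and any other word fails with probability at least a constant times its relative distance from the code. Whether the rate, the distance and the locality $q$ can all be constant was open until the work of Dinur, Evra, Livne, Lubotzky and Mozes \cite{DELLM} and, independently, of Panteleev and Kalachev \cite{PK22}. This paper gives a simpler proof of the main theorem of \cite{DELLM}.

\begin{theorem}[\cite{DELLM}]\label{thm:main}
Let $0<r<1$. There are constants $\delta,\kappa>0$ and $q\in\mathbb N$, and an infinite family of binary linear codes constructible in polynomial time, such that each code $C$ in the family has rate at least $r$, distance at least $\delta$, and a tester making at most $q$ queries with the following properties.
\begin{itemize}
\item Every $f\in C$ is accepted with probability $1$.
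\item Every word $f$ is rejected with probability at least $\kappa\cdot\dist(f,C)$.
\end{itemize}
\end{theorem}

As in \cite{DELLM}, the quantities $1/\delta$, $1/\kappa$ and $q$ are polynomial in $1/(1-r)$; see Remark~\ref{rem:params}. The only substantial result that we quote is the classical existence of expanding Cayley graphs of bounded degree (Fact~\ref{fact:selberg}).

\subsection*{Expander codes on an unbalanced complex}

\paragraph{The Code.}
The code is that of \cite{DELLM}, with a different choice of parameters. A group $G$ is multiplied on the left by a multiset $A$ and on the right by a multiset $B$. The two actions commute, so the vertices $v,av,vb,avb$ form a square. A word $f$ puts a bit on every square, and the bits around a vertex $v$ form an $A\times B$ matrix $f_v$. This matrix shares row $a$ with $f_{av}$ and column $b$ with $f_{vb}$. Given base codes $C_A,C_B$, the word $f$ is a codeword if every $f_v$ has its columns in $C_A$ and its rows in $C_B$. The test checks this at one random vertex.

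Let $\delta_0$ be the distance of the base codes. We choose $A$ first and $B$ afterwards, so that the eigenvalue bounds of the two Cayley graphs satisfy
\[
\lambda_A\le \frac{\delta_0}{10},\qquad \lambda_B\le\frac{\delta_0}{10|A|}.
\]
Both multisets can be powers of a single expanding generating set.

\paragraph{Erasing and refilling.}
Suppose that few vertices reject $f$, and erase their matrices. Go on erasing any vertex for which a $\delta_0/2$ fraction of the $A$-neighbors are erased. By expansion, this at most doubles the erased set.

Now take a typical erased vertex $v$. Its surviving neighbors propose rows and columns for a new matrix at $v$, and we must show that all the proposals fit together. Row $a$ and column $b$ agree at their common entry whenever the opposite corner $avb$ has survived. Since $\lambda_B\ll 1/|A|$, a union bound shows that for most $b$, the vertex $vb$ and \emph{all} the corners $avb$ have survived. These columns agree with every proposed row, so the rows fit into a single tensor codeword. Each of the other proposed columns comes from a surviving vertex, which by the erasing rule has few erased $A$-neighbors. Such a column agrees with the tensor codeword in most entries, hence in all of them. So $v$ can be refilled. Repeating this step produces a codeword that differs from $f$ only inside the erased set.

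\subsection*{Earlier proofs and techniques}

LTCs grew out of program checking and PCPs, and were first studied systematically in \cite{GS06}. With constant distance and locality, the best rate before 2021 was inverse polylogarithmic \cite{BS08,Din07}. The constructions of \cite{DELLM,PK22} are two-dimensional relatives of the expander codes of Sipser and Spielman \cite{SS96}, and their complexes are balanced products in the sense of \cite{BE21}. The proofs known to us follow one of two routes.

The first route lifts a testability property of the constant-size tensor code to the global code. It is taken in \cite{DELLM,PK22}, in Goldreich's exposition \cite{Gol21}, in the analysis of Leverrier and Z\'emor \cite{LZ22}, and in Li's recent simplicial construction \cite{Li26}. Tensor codes need not be robustly testable \cite{Val05}, so this route requires special base codes and a separate theorem about them. In \cite{DELLM} the base codes are random LDPC codes, the theorem is that of \cite{DSW06}, and the lifting step analyzes a local search by means of two random walks on the edges.

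The second route is due to Lin and Hsieh \cite{LH22} and was extended to higher dimensions in \cite{CLRTT26}. It has no base codes. It needs unbalanced lossless expanders with a free group action, which \cite{LH22} extracts from the construction of \cite{CRVW02}, and it proves an expansion inequality for locally minimal chains. This is the work closest to ours, and we take from it the idea of making the expansion in one direction beat the degree in the other. What we add is that, with this imbalance, spectral expansion and distance already suffice. Robust testability, lossless expansion and local minimality all drop out of the proof.

Our other tools also have precedents. The four-layer form of the complex, which avoids the no-conjugacy condition of \cite{DELLM}, appears in \cite{PK22,LH22}. Growing a set of suspicious positions and then decoding from erasures is Viderman's strategy for expander codes \cite{Vid13}, and similar closure operations are standard in proof complexity \cite{AR01}. In decoding, a nearby codeword is promised, whereas here its existence is what must be proved. Discarding bad rows and columns and extending the rest is a familiar step in the analysis of tensor codes \cite{DSW06,KP25}.

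\section{Preliminaries}

\subsection{Expander Graphs}

A nonempty multiset $S$ in a finite group $G$ is \emph{symmetric} if $s$ and $s^{-1}$ always have the same multiplicity. Repeated elements are counted in $|S|$ and are treated as distinct labels. We call a symmetric $S$ \emph{$\lambda$-expanding} if the operator $M\varphi(g)=\E_{s\in S}\varphi(sg)$ satisfies $\|M\varphi\|_2\le\lambda\|\varphi\|_2$ for all $\varphi:G\to\mathbb R$ of sum zero. The substitution $g\mapsto g^{-1}$ shows that right multiplication gives the same notion.

Splitting two indicator functions into their constant and sum-zero parts gives the expander mixing lemma: if $S$ is $\lambda$-expanding and $X,Y\subseteq G$, then
\begin{equation}\label{eq:eml}
\E_{s\in S}|sX\cap Y|\le \frac{|X||Y|}{|G|}+\lambda\sqrt{|X||Y|},
\end{equation}
and the same holds with $Xs$ in place of $sX$.

\subsection{Error Correcting Codes}

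All codes are linear over $\F_2$, and all distances are relative Hamming distances. A code of length $n$ has rate $\dim(C)/n$. It has distance at least $\delta$ if two codewords that differ in fewer than $\delta n$ positions are equal.

For $C_A\subseteq\F_2^A$ and $C_B\subseteq\F_2^B$, the \emph{tensor code} $C_A\otimes C_B$ consists of the matrices $w\in\F_2^{A\times B}$ with every column $w(\cdot,b)$ in $C_A$ and every row $w(a,\cdot)$ in $C_B$. Its rate is the product of the two rates.

\section{The Four-Layer Left-Right Cayley Complex}

Let $G$ be a finite group, and let $A$ and $B$ be $\lambda_A$-expanding and $\lambda_B$-expanding multisets in $G$, respectively.

\begin{definition}[The complex]
The vertex set is $V=G\times\{0,1\}^2$, viewed as four \emph{layers}, each a copy of $G$. For $v=(g,i,j)$, $a\in A$ and $b\in B$, put
\[
av=\bigl(a^{(-1)^i}g,\;1-i,\;j\bigr),\qquad vb=\bigl(g\,b^{(-1)^j},\;i,\;1-j\bigr).
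\]
The maps $v\mapsto av$ and $v\mapsto vb$ are commuting involutions, and we write $avb$ for $(av)b=a(vb)$. The \emph{square} $[a,v,b]$ is the set $\{v,av,vb,avb\}$ together with the label $(a,b)$.
\end{definition}

A square has one vertex in each layer, and a vertex lies in exactly one square of each label. The set $Q$ of squares therefore has size $|G||A||B|$.

\begin{lemma}[Mixing]\label{lem:mix}
If $X,Y\subseteq V$ both have size $m\ge1$, then
\[
\Prob_{v\in X,\,a\in A}[av\in Y]\le\lambda_A+\frac m{|G|},\qquad
\Prob_{v\in X,\,b\in B}[vb\in Y]\le\lambda_B+\frac m{|G|}.
\]
\end{lemma}

\begin{proof}
The maps $v\mapsto av$ permute the layers, say $\ell\mapsto\ell'$. Since $A$ is symmetric, a random $a$ acts on each layer as left multiplication by a random element of $A$. Write $X_\ell,Y_\ell$ for the parts of $X,Y$ in layer $\ell$. By \eqref{eq:eml} and Cauchy--Schwarz,
\[
\E_a|aX\cap Y|\le\sum_\ell\Bigl(\frac{|X_\ell||Y_{\ell'}|}{|G|}+\lambda_A\sqrt{|X_\ell||Y_{\ell'}|}\Bigr)\le\frac{m^2}{|G|}+\lambda_A m .
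\]
Divide by $m$. The proof for $B$ is the same.
\end{proof}

\section{The Code on the Complex}

Let $C_A\subseteq\F_2^A$ and $C_B\subseteq\F_2^B$ be any codes with distance at least $\delta_0$, where $0<\delta_0\le1$. Denote their rates by $\rho_A,\rho_B$, and put $T=C_A\otimes C_B$. The \emph{local view} of a word $f\in\F_2^Q$ at a vertex $v$ is the matrix $f_v(a,b)=f([a,v,b])$. Since $[a,v,b]=[a,av,b]=[a,vb,b]$, we have
\begin{equation}\label{eq:share}
f_v(a,\cdot)=f_{av}(a,\cdot),\qquad f_v(\cdot,b)=f_{vb}(\cdot,b).
\end{equation}
The code is
\[
C=\{f\in\F_2^Q \;:\; f_v\in T\text{ for all }v\in V\}.
\]

\noindent\textbf{Local test:} Pick $v\in V$ uniformly, read the $|A||B|$ bits of $f_v$, and reject if $f_v\notin T$.

\medskip
Codewords are never rejected. We write $\zeta(f)$ for the probability that $f$ is rejected.

\subsection{Properties of the Code}

The rate and the distance are bounded by the usual arguments \cite{SS96,DELLM}.

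\begin{lemma}[Rate]\label{lem:rate}
$\Rate(C)\ge 1-4(1-\rho_A\rho_B)$.
\end{lemma}

\begin{proof}
There are $|G||A||B|$ bits, and each of the $4|G|$ vertices imposes $(1-\rho_A\rho_B)|A||B|$ linear constraints.
\end{proof}

\begin{lemma}[Distance]\label{lem:dist}
$C$ has distance at least $\delta_0^2(\delta_0-\lambda_A)/4$.
\end{lemma}

\begin{proof}
Let $0\ne f\in C$ and $U=\{v: f_v\ne0\}$. For $v\in U$, the matrix $f_v$ has a nonzero column, hence at least $\delta_0|A|$ nonzero rows, each of weight at least $\delta_0|B|$. If row $a$ is nonzero, then $av\in U$ by \eqref{eq:share}. Lemma~\ref{lem:mix} with $X=Y=U$ thus gives $|U|\ge(\delta_0-\lambda_A)|G|$. Each square is seen by four vertices, so $f$ has weight at least $|U|\cdot\delta_0^2|A||B|/4$.
\end{proof}

\begin{theorem}[Local Testability]\label{thm:ltc}
Put $\eta=\delta_0/(10|A|)$, and assume that $\lambda_A\le\delta_0/10$ and $\lambda_B\le\eta$. Then every $f\in\F_2^Q$ satisfies
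\[
\zeta(f)\ge\frac\eta8\cdot\dist(f,C).
\]
\end{theorem}

\subsection{The Erase-and-Refill Algorithm}

We now prove Theorem~\ref{thm:ltc}, and assume its hypotheses throughout this subsection. For $U\subseteq V$ and $v\in V$, let
\[
d_U(v)=\Prob_{a\in A}[av\in U].
\]

\begin{definition}
A set $U\subseteq V$ is \emph{small} if $|U|\le\eta|G|$. It is \emph{closed} if $d_U(v)<\delta_0/2$ for every $v\notin U$.

A \emph{consistent collection outside $U$} is a family of matrices $w_u\in T$, one for each $u\notin U$, such that for all $u,a,b$,
\[
w_u(a,\cdot)=w_{au}(a,\cdot)\ \text{ if }u,au\notin U,\qquad
w_u(\cdot,b)=w_{ub}(\cdot,b)\ \text{ if }u,ub\notin U.
\]
\end{definition}

By Lemma~\ref{lem:mix}, a small nonempty set $U$ satisfies
\begin{equation}\label{eq:small}
\E_{v\in U}d_U(v)\le\frac{\delta_0}{10}+\eta\le\frac{\delta_0}5 .
\end{equation}
The algorithm has two phases, and there is one proposition for each.

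\begin{proposition}[Erasing]\label{prop:erase}
Every $R\subseteq V$ with $|R|\le\eta|G|/2$ is contained in a closed set $U$ with $|U|\le2|R|$.
\end{proposition}

\begin{proposition}[Refilling]\label{prop:refill}
Let $U$ be small, closed and nonempty. Then there is $v\in U$ such that $U\setminus\{v\}$ is closed, and every consistent collection outside $U$ extends to a consistent collection outside $U\setminus\{v\}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:ltc} from the two propositions]
If $\zeta(f)>\eta/8$ we are done, because $\dist(f,C)\le1$. Otherwise the set $R$ of rejecting vertices has size $\zeta(f)\cdot4|G|\le\eta|G|/2$. Let $U\supseteq R$ be the small closed set given by Proposition~\ref{prop:erase}. By \eqref{eq:share}, the matrices $w_u=f_u$ for $u\notin U$ form a consistent collection outside $U$. Applying Proposition~\ref{prop:refill} $|U|$ times extends it to a consistent collection on all of $V$.

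Define $f'([a,v,b])=w_v(a,b)$. By consistency, the four vertices of a square give it the same value, so $f'$ is well defined. Its local views are the matrices $w_v\in T$, so $f'\in C$. Moreover, $f'$ agrees with $f$ on every square that has a vertex outside $U$. At most $|U||A||B|/4$ squares have all four vertices in $U$, and therefore
\[
\dist(f,C)\le\frac{|U|}{4|G|}\le2\zeta(f)\le\frac8\eta\,\zeta(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:erase}]
The empty set is closed, so assume $R\neq\emptyset$. Start with $U=R$, and as long as some $v\notin U$ has $d_U(v)\ge\delta_0/2$, add it to $U$. Suppose that $|R|$ vertices have been added. At that moment $U$ is small, and at least half of its vertices have $d_U(v)\ge\delta_0/2$. The average of $d_U$ over $U$ is then at least $\delta_0/4$, contradicting \eqref{eq:small}. So the process stops earlier, and it stops at a closed set.
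\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:refill}]
Call $b\in B$ \emph{clean for $v$} if none of the vertices $vb$ and $avb$, $a\in A$, lies in $U$. Let $\beta(v)$ be the fraction of $b\in B$ that are not clean for $v$. We first choose the vertex, and then its matrix.

\begin{claim}\label{claim:vertex}
Some $v\in U$ has $d_U(v)<\delta_0/2$ and $\beta(v)<\delta_0$.
\end{claim}

\begin{proof}
Apply the second bound of Lemma~\ref{lem:mix} with $Y=U$, taking for $X$ the set $U$ and each of the sets $aU$, $a\in A$. All of these have size $|U|\le\eta|G|$, so
\[
\E_{v\in U}\beta(v)\le\Prob_{v\in U,\,b}[vb\in U]+\sum_{a\in A}\,\Prob_{v\in U,\,b}[(av)b\in U]
\le(|A|+1)\cdot2\eta\le\frac{2\delta_0}5 .
\]
Together with \eqref{eq:small}, this shows that $2d_U(v)+\beta(v)$ has average at most $4\delta_0/5$ over $U$. Any $v$ at which it is less than $\delta_0$ will do.
\end{proof}

Fix such a $v$. The set $U\setminus\{v\}$ is closed, since $d_U(u)<\delta_0/2$ holds for $u=v$ as well as for all $u\notin U$. Now let $(w_u)_{u\notin U}$ be a consistent collection, and put
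\[
I=\{a\in A: av\notin U\},\qquad J=\{b\in B: vb\notin U\}.
\]
For $a\in I$, the neighbor $av$ proposes the row $x_a=w_{av}(a,\cdot)\in C_B$. For $b\in J$, the neighbor $vb$ proposes the column $y_b=w_{vb}(\cdot,b)\in C_A$. Applying consistency twice, through the opposite corner of the square, gives
\begin{equation}\label{eq:corner}
x_a(b)=w_{avb}(a,b)=y_b(a)\qquad\text{whenever }a\in I,\ b\in J\text{ and }avb\notin U.
\end{equation}

\begin{claim}\label{claim:matrix}
Some $w\in T$ has $w(a,\cdot)=x_a$ for all $a\in I$ and $w(\cdot,b)=y_b$ for all $b\in J$.
\end{claim}

\begin{proof}
The set $I$ omits fewer than $\delta_0|A|$ coordinates, so restriction to $I$ is injective on $C_A$. Choose a linear map $L:\F_2^I\to C_A$ with $L(y|_I)=y$ for all $y\in C_A$, and define $w$ column by column:
\[
w(\cdot,b)=L\bigl((x_a(b))_{a\in I}\bigr)\qquad(b\in B).
\]
The columns of $w$ lie in $C_A$. Its rows are linear combinations of the $x_a$, so they lie in $C_B$. Hence $w\in T$. We compare $w$ with the proposals in three steps.

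\emph{Clean columns.} If $b$ is clean for $v$, then $b\in J$, and \eqref{eq:corner} applies to every $a\in I$. Thus $w(\cdot,b)=L(y_b|_I)=y_b$.

\emph{Rows.} Let $a\in I$. For every clean $b$ we have $w(a,b)=y_b(a)=x_a(b)$. So the codewords $w(a,\cdot)$ and $x_a$ of $C_B$ differ in at most a $\beta(v)<\delta_0$ fraction of positions, and they are equal.

\emph{All columns.} Let $b\in J$. If $av\notin U$ and $avb\notin U$, then $w(a,b)=x_a(b)=y_b(a)$ by the previous step and \eqref{eq:corner}. So the codewords $w(\cdot,b)$ and $y_b$ of $C_A$ differ in at most a $d_U(v)+d_U(vb)$ fraction of positions. The first term is less than $\delta_0/2$ by the choice of $v$. The second is less than $\delta_0/2$ because $vb\notin U$ and $U$ is closed. Hence $w(\cdot,b)=y_b$.
\end{proof}

Set $w_v=w$. The new consistency conditions are those between $v$ and its neighbors outside $U$, and these are exactly what Claim~\ref{claim:matrix} provides.
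\end{proof}

\section{A Concrete Construction}

It remains to supply the base codes and the Cayley graphs. Both come from classical results, which we state here and prove after deducing Theorem~\ref{thm:main}. Let $h$ denote the binary entropy function.

\begin{lemma}[Good base codes]\label{lem:base}
For every $0<\delta_0\le1/2$ and every length $m\ge1$, there is a code in $\F_2^m$ with distance at least $\delta_0$ and rate at least $1-h(\delta_0)$.
\end{lemma}

\begin{lemma}[Good Cayley graphs]\label{lem:cay}
There is an absolute constant $K$ with the following property. For every $0<\lambda<1$ there is an integer $D\le5\lambda^{-K}$ such that, for every odd prime $p$, the group $SL_2(\F_p)$ has an explicit $\lambda$-expanding multiset of size $D$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\varepsilon=1-r$ and $\delta_0=(\varepsilon/16)^2$. The standard bound $h(x)\le2\sqrt x$ gives $h(\delta_0)\le\varepsilon/8$.

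Let $G=SL_2(\F_p)$ for an odd prime $p$. By Lemma~\ref{lem:cay}, choose $A$ with $\lambda_A=\delta_0/10$, and then $B$ with $\lambda_B=\delta_0/(10|A|)$. The sizes $|A|$ and $|B|$ depend only on $r$. By Lemma~\ref{lem:base}, choose $C_A$ and $C_B$ with distance at least $\delta_0$ and rate at least $1-\varepsilon/8$. The resulting code has
\begin{itemize}
\item block length $p(p^2-1)|A||B|$, which tends to infinity with $p$;
\item rate at least $1-4\bigl(1-(1-\varepsilon/8)^2\bigr)\ge r$, by Lemma~\ref{lem:rate};
\item distance at least $\delta=\delta_0^3/5$, by Lemma~\ref{lem:dist};
\item a tester with $q=|A||B|$ and $\kappa=\delta_0/(80|A|)$, by Theorem~\ref{thm:ltc}.
\end{itemize}
The base codes have constant length and can be found by exhaustive search. Listing the squares and the constraints at each vertex then takes time polynomial in the block length.
\end{proof}

\begin{remark}\label{rem:params}
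We have $|A|\le5(10/\delta_0)^K$ and $|B|\le5(10|A|/\delta_0)^K$. Hence $1/\delta$, $1/\kappa$ and $q$ are all bounded by polynomials in $1/(1-r)$.
\end{remark}

\subsection{Good Base Codes}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
This is the Gilbert--Varshamov argument. Let $C_0\subseteq\F_2^m$ be maximal under inclusion among linear codes with distance at least $\delta_0$. Every coset of $C_0$ contains a word of weight less than $\delta_0m$, since otherwise it could be adjoined to $C_0$. There are at most $2^{h(\delta_0)m}$ such words, so $m-\dim C_0\le h(\delta_0)m$.
\end{proof}

\subsection{Good Cayley Graphs}

Any explicit family of expanding Cayley graphs of bounded degree would serve, and they need not be Ramanujan. We use the following consequence of Selberg's eigenvalue bound.

\begin{fact}[{\cite{Sel65}; see \cite[Section 4.4]{Lub94}}]\label{fact:selberg}
There is $c>0$ such that, for every odd prime $p$, the normalized adjacency matrix of the Cayley graph of $SL_2(\F_p)$ with the four generators
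\[
\begin{pmatrix}1&\pm1\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\\pm1&1\end{pmatrix}
\]
has second largest eigenvalue at most $1-c$.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:cay}]
Let $S$ consist of these four matrices and the identity. On functions of sum zero, its operator $M$ has all its eigenvalues in $[-3/5,\,1-4c/5]$. So $S$ is $\lambda_0$-expanding for $\lambda_0=\max(3/5,\,1-4c/5)<1$. The multiset of all $5^t$ products of $t$ elements of $S$ is symmetric and has operator $M^t$, so it is $\lambda_0^t$-expanding. Take the least $t$ with $\lambda_0^t\le\lambda$. Then $D=5^t\le5\lambda^{-K}$, where $K=\log5/\log(1/\lambda_0)$.
\end{proof}

\end{document}
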